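\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}
\newenvironment{example}{\begin{ex}\rm}{\hfill$\triangle$\end{ex}}

\newcommand{\cO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fF}{\mathfrak F}
\newcommand{\fU}{\mathfrak U}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}

\begin{document}
\title[Chern classes of numerically flat Higgs bundles]
{Chern classes of numerically flat Higgs bundles on polydisk quotients}
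\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a smooth projective variety which is finite over a quotient of a polydisk,
we prove that the numerically flat Higgs bundles generate the group of all
$K$-theory classes with numerically trivial first Chern class. Their Chern
characters therefore span the rational Chow groups in every codimension greater
than one. We also show that the Bruzzo--Gra\~na Otero conjecture fails on every
compact polydisk quotient of dimension at least two, including the irreducible
ones, and on every projective manifold carrying a Zariski dense
$\mathrm{SL}_2(\C)$-local system that does not virtually come from a curve.
\end{abstract}
\maketitle

\section{Introduction.}

A vector bundle on a complex projective manifold is numerically flat when its
pullback to every curve is semistable of degree zero. Demailly, Peternell and
Schneider proved that such a bundle is an iterated extension of unitary flat
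bundles, so that its rational Chern classes vanish \cite{DPS94}. Bruzzo and
Gra\~na Otero introduced a version of this notion for Higgs bundles, called
\emph{H-numerical flatness}, and stated the corresponding vanishing theorem
\cite[Cor.~3.2]{BG07}. By Simpson's correspondence \cite{S92}, this would allow
one to recognize the Higgs bundles that come from local systems by looking only
at curves. The argument relies on a base change property of Higgs Grassmannians
which does not hold, cf.~\cite[\S1]{Hu26}. The statement later became a
conjecture: \emph{a Higgs bundle whose pullback to every curve is semistable has
vanishing discriminant} \cite{BG11,S11,BBG19}. A variety on which this is true
is called a \emph{Higgs variety}.

The conjecture holds in rank two \cite{BGH23}, and in rank three for nilpotent
Higgs fields \cite{BG26}. Varieties with nef tangent bundle, K3 surfaces and
simply connected Calabi--Yau varieties are Higgs varieties
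\cite{BLG16,BLL19,BC23}. Recently Huang disproved the conjecture by constructing
a rank four example with $c_1=0$ and $c_2=10$ on the symmetric square of a very
general plane quintic \cite{Hu26}. His proof uses the special geometry of that
surface. One may then ask which constraints numerical flatness does place on
the Chern classes, and whether the conjecture survives on varieties whose local
systems are very rigid, such as Shimura varieties of higher rank.

In this paper we answer both questions for quotients of a polydisk, and for the
varieties $X$ that are finite over them. We prove that the H-numerically flat
Higgs bundles generate exactly the subgroup of $K_0(X)$ where $c_1$ is
numerically trivial (Theorem \ref{Ktheory}). So every algebraic cycle of
codimension at least two is a rational combination of their Chern characters.
Any smooth projective variety has a finite cover to which this applies.

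In particular, a compact polydisk quotient is a Higgs variety only when it is a
curve. This includes the quotients by irreducible lattices, which have
superrigid fundamental group and no holomorphic one-forms, and whose cotangent
bundle is not ample. Using a theorem of Corlette and Simpson, we deduce that the
fundamental group can by itself force the conjecture to fail: on a Higgs
variety, every Zariski dense $\mathrm{SL}_2(\C)$-local system virtually comes
from a curve (Theorem \ref{pione}).

Our bundles are cohomologies of monads, in the sense of Horrocks \cite{Ho64}.
The middle term is a sum of symmetric powers of the uniformizing Higgs bundles
of Hitchin and Simpson \cite{Hi87,S88}. The closest earlier construction is
Huang's, where an evaluation sequence is pushed out to the kernel of the Higgs
field. Our main tool is Proposition \ref{dichotomy}. It shows that if the
symmetric powers have well separated ranks, an invariant subbundle of not too
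negative degree cannot mix them in an essential way. The resulting bundles have
very large rank. We do not obtain a classification of all Higgs varieties, and
the method does not cover the other bounded symmetric domains.

\section{Curve flat Higgs bundles and chains}

Throughout, $X$ is a smooth connected complex projective variety. Unless Chow
groups are mentioned, Chern classes are taken in rational cohomology. The
discriminant of a vector bundle $E$ of rank $r$ is
$\Delta(E)=c_2(E)-\frac{r-1}{2r}c_1(E)^2$.

A Higgs bundle $\fE=(E,\phi)$ consists of a vector bundle $E$ and a morphism
$\phi\colon E\to E\otimes\Omega_X$ with $\phi\wedge\phi=0$. A subsheaf $S$ is
\emph{invariant} if $\phi(S)\subset S\otimes\Omega_X$. By a \emph{curve in $X$}
we mean any morphism $f\colon C\to X$ from a smooth connected projective curve.
The field of $f^\ast\fE$ is obtained by composing $f^\ast\phi$ with
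$f^\ast\Omega_X\to\Omega_C$.

\begin{defin}
A Higgs bundle $\fE$ on $X$ is curve flat if $f^\ast\fE$ is semistable of degree
zero for every curve $f\colon C\to X$. In other words, $\deg f^\ast E=0$ and all
invariant subsheaves of $f^\ast E$ have degree at most zero.
\end{defin}

The notion in \cite{BG07} is defined recursively. A Higgs bundle is \emph{H-nef}
if its determinant is nef and the universal quotients on its Grassmannians of
Higgs quotients are H-nef. It is H-numerically flat, or \emph{H-nflat}, if both
it and its dual are H-nef. This implies $c_1(E)\equiv0$, where $\equiv$ denotes
numerical equivalence. We shall always verify curve flatness directly, so that
we only need the easy implication between the two notions.

\begin{prop}\label{properties}
\begin{enumerate}
\item[(i)] A curve flat Higgs bundle is H-nflat.
\item[(ii)] If $\pi\colon X'\to X$ is a finite \'etale cover and $\fE$ is curve
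flat on $X'$, then $\pi_\ast\fE$ is curve flat.
\end{enumerate}
\end{prop}

\begin{proof}
(i) Let $Q$ be a universal quotient on an iterated Higgs Grassmannian of $\fE$.
On any curve in that Grassmannian, $Q$ pulls back to a Higgs quotient of the
pullback of $\fE$, and so has nonnegative degree. Hence all the line bundles
$\det Q$ are nef, and so is $\det E$. This means that $\fE$ is H-nef. The same
applies to $\fE^\ast$, which is also curve flat.

(ii) Given a curve $C\to X$, there is a finite \'etale cover $C'\to C$ over which
$\pi$ splits. The pullback of $\pi_\ast\fE$ to $C'$ is a direct sum of pullbacks
of $\fE$, hence is semistable of degree zero. An invariant subsheaf of positive
degree on $C$ would pull back to one on $C'$.
\end{proof}

Let $\HH$ be the upper half plane. A \emph{polydisk quotient} is a complex
manifold $M=\Gamma\backslash\HH^m$, where
$\Gamma\subset\mathrm{PSL}_2(\R)^m$ is discrete and torsion-free. We do not
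assume that $M$ is compact. The factors of $\HH^m$ give a splitting into line
bundles
$$\Omega_M=L_1\oplus\dots\oplus L_m\,,\qquad\text{and we set}\qquad
L=L_1\otimes\dots\otimes L_m\,.$$
The Chern form of $L_i$ is a positive multiple of the Poincar\'e area form of
the $i$-th factor. So $c_1(L_i)^2=0$, and $L$ has positive curvature.

Let $g\colon X\to M$ be a holomorphic map, with Stein factorization
$X\to Y\to M$. Note that $Y=X$ if $g$ is finite. A positive line bundle on a
compact complex space is ample \cite{Gr62}, so $L$ is ample on $g(X)$. Therefore
$Y$ is a projective variety on which $L$ is ample and each $L_i$ is nef. We shall
use the same symbol for a bundle and its pullbacks, and write
$G(d)=G\otimes L^d$.

The differential of $g$ gives morphisms $\omega_i\colon L_i\to\Omega_X$.
Integrating the Chern form of $L_i$ over a curve $C\to X$, we find that
\begin{equation}\label{degree}
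\deg_C L_i\ge0\,,\quad\text{with equality if and only if }
\omega_i\colon L_i\to\Omega_C\text{ is zero.}
\end{equation}
For $p\ge1$ we define a Higgs bundle $\fU_{i,p}$ on $X$ by
$$U_{i,p}=L_i^{-p}\oplus L_i^{-p+1}\oplus\dots\oplus L_i^{p}\,.$$
Its field vanishes on $L_i^{-p}$, and for $j>-p$ it maps $L_i^j$ to
$L_i^{j-1}\otimes\Omega_X$ by means of $\omega_i$. It is integrable because it is
locally the product of an endomorphism and a single one-form. The total Chern
class of $U_{i,p}$ is $\prod_{j=1}^p(1-j^2c_1(L_i)^2)=1$.

\begin{example}\label{irreducible}
Products of curves of genus at least two are polydisk quotients. At the other
extreme are the compact quotients by irreducible lattices with $m\ge2$, such as
the quaternionic Shimura varieties, and among these the quaternionic fake
quadrics. By theorems of Margulis \cite{Ma91}, such a lattice has only finitely
many irreducible complex representations of each dimension, and its subgroups of
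finite index have finite abelianization. So no finite \'etale cover of $M$ maps
onto a curve of positive genus. The cotangent bundle of $M$ is nef. It is not
ample, since its quotients $L_i$ have square zero.
\end{example}

We now study the pullbacks of the bundles $\fU_{i,p}$ to a fixed smooth connected
projective curve $C$. By \eqref{degree}, they are of the following type.

\begin{defin}
Let $\Lambda$ be a line bundle of degree $\ell\ge0$ on $C$, and let
$\omega\colon\Lambda\to\Omega_C$ be a morphism which is zero if and only if
$\ell=0$. The Higgs bundle $U=\bigoplus_{j=-p}^p\Lambda^j$, with the field induced
by $\omega$, is called a chain of height $p$ and step $\ell$.
\end{defin}

We denote by $U^{[t]}$ the sum of the $t$ summands with the lowest exponents, and
set $U^-=U^{[p]}=\bigoplus_{j<0}\Lambda^j$. One has
\begin{equation}\label{chaindegree}
\deg U^{[t]}=-\tfrac12\,t\,(2p+1-t)\,\ell\,.
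\end{equation}
If $\ell>0$, the field is a single Jordan block at the generic point, so that
$U^{[t]}$ is the only invariant subbundle of rank $t$. If $\ell=0$, then $U$ is a
sum of line bundles of degree zero. In both cases $U$ is semistable of degree
zero. The dual $U^\ast$ is a chain with the same height and step, and the
annihilator of $U^{[t]}$ is $(U^\ast)^{[2p+1-t]}$.

Let $F$ and $F'$ be semistable Higgs bundles of degree zero on $C$, and let
$S\subset F\oplus F'$ be an invariant subsheaf. The degree of $S$ is the sum of
the degrees of its intersection with one summand and of its projection to the
other. Neither of these is positive, so
\begin{equation}\label{basic}
\deg S\le\deg(S\cap F)\le0\,,\qquad \deg S\le\deg\pr_F(S)\le0\,.
\end{equation}

\begin{lemma}\label{twochains}
Let $c\ge1$ and $N\ge16c$ be integers. Let $U$, $U'$ be chains whose heights
$p$, $p'$ and steps $\ell$, $\ell'$ satisfy
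$$p,\,p'\ge N\,,\qquad |p-p'|>4c\,,\qquad \ell>0\,,\qquad \ell'\le\ell\,.$$
Then there is no invariant subsheaf $S\subset U\oplus U'$ such that
$$\deg S\ge-cN\ell\qquad\text{and}\qquad\rk(S\cap U)\le p<\rk\pr_U(S)\,.$$
\end{lemma}

\begin{proof}
Suppose that $S$ exists. We may assume that it is saturated. Set
$a=\rk(S\cap U)$ and $b=\rk\pr_U(S)$, and define $a'$, $b'$ in the same way using
$U'$. By \eqref{chaindegree} and \eqref{basic} we have $t(2p+1-t)\le2cN$ for $t=a$
and $t=b$. Since $2p+1-a>N$ and $b>N$, this gives
\begin{equation}\label{ends}
a\le2c\,,\qquad 2p+1-b\le2c\,.
\end{equation}
In particular $w=b-a$ is greater than $N$.

As in Goursat's lemma, there are isomorphisms of Higgs sheaves
$$Q:=\frac{S}{(S\cap U)\oplus(S\cap U')}\simeq\frac{\pr_U(S)}{S\cap U}
\simeq\frac{\pr_{U'}(S)}{S\cap U'}\,.$$
Thus $b'-a'=w$. By the first isomorphism, the field of $Q$ is generically a
Jordan block of size $w\ge2$. By the second, the field of $U'$ is nonzero, so
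$\ell'>0$. We obtain two inclusions of Higgs bundles of rank $w$,
$$Q\subset U^{[b]}/U^{[a]}\,,\qquad Q\subset U'^{[b']}/U'^{[a']}\,.$$
The first has colength $\deg U^{[b]}-\deg\pr_U(S)\le-\deg S\le cN\ell$. The same
bound holds for the second.

The bundle $Q$ has a unique invariant subbundle $Q^{[t]}$ of each rank $t$. For
$1\le t\le w$, let $z_t$ be the degree of $Q^{[t]}/Q^{[t-1]}$. This line bundle
injects into the corresponding summands of $U$ and $U'$, whose degrees are
$$y_t=(a+t-1-p)\,\ell\,,\qquad y'_t=(a'+t-1-p')\,\ell'\,.$$
The numbers $y_t-z_t$ are nonnegative and add up to the first colength. Likewise
the numbers $y'_t-z_t$ are nonnegative and add up to the second. Therefore
$$\sum_{t=1}^w|y_t-y'_t|\le2cN\ell\,.$$
On the other hand, the $y_t-y'_t$ form an arithmetic progression with difference
$\ell-\ell'$. Pairing the terms with indices $t$ and $w+1-t$, we get
$$\sum_{t=1}^w|y_t-y'_t|\ge(\ell-\ell')\lfloor w^2/4\rfloor
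\ge(\ell-\ell')N^2/4\,.$$
So $\ell-\ell'\le8c\ell/N\le\ell/2$, that is, $\ell'\ge\ell/2$.

We may now apply \eqref{chaindegree} and \eqref{basic} to $U'$, and obtain
$t(2p'+1-t)\le4cN$ for $t=a'$ and $t=b'$. Both $2p'+1-a'$ and $b'$ are at least
$w>N$, whence $a'\le4c$ and $2p'+1-b'\le4c$. Together with \eqref{ends}, this shows
that $2p+1$ and $2p'+1$ both lie between $w$ and $w+8c$. This contradicts
$|p-p'|>4c$.
\end{proof}

\begin{prop}\label{dichotomy}
Let $c\ge1$, $N\ge16c$ and $\ell>0$ be integers. Let $F=\bigoplus_{k\in K}U_k$ be a
finite sum of chains whose steps are at most $\ell$, and whose heights $p_k$ are
at least $N$ and differ pairwise by more than $4c$. Let $S\subset F$ be an
invariant subbundle with $\deg S\ge-cN\ell$, and let $S^\perp\subset F^\ast$ be its
annihilator. If $U_k$ has step $\ell$, then
$$\pr_k(S)\subset U_k^-\qquad\text{or}\qquad\pr_k(S^\perp)\subset(U_k^\ast)^-\,.$$
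\end{prop}

\begin{proof}
If $\rk\pr_k(S)\le p_k$, the first inclusion holds. If $\rk(S\cap U_k)>p_k$, then
$S$ contains $U_k^{[p_k+1]}$, and the second inclusion holds. So we need to
exclude that
$$\rk(S\cap U_k)\le p_k<\rk\pr_k(S)\,.$$
Assume these inequalities. For $J\subset K\setminus\{k\}$, set
$F_J=\bigoplus_{j\in J}U_j$ and
$$t(J)=\rk\pr_k\bigl(S\cap(U_k\oplus F_J)\bigr)\,.$$
Then $t(\emptyset)\le p_k<t(K\setminus\{k\})$. Adding one index at a time, we find
a set $J$ and an index $k'\notin J\cup\{k\}$ with $t(J)\le p_k<t(J\cup\{k'\})$.

Let $S'$ be the projection of $S\cap(U_k\oplus U_{k'}\oplus F_J)$ to
$U_k\oplus U_{k'}$. Two applications of \eqref{basic} give $\deg S'\ge\deg S$.
Moreover $\rk(S'\cap U_k)=t(J)$ and $\rk\pr_k(S')=t(J\cup\{k'\})$. This contradicts
Lemma \ref{twochains}.
\end{proof}

For the application to fundamental groups we shall need the following result of
Corlette and Simpson. Theorem 2 of \cite{CS08} factors the representation through
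a Deligne--Mumford curve or a polydisk Shimura stack. The stacks that occur have
finite \'etale covers by varieties \cite[\S2]{CS08}, and this gives the form
below.

\begin{thm}\label{CS}
Let $\rho\colon\pi_1(X)\to\mathrm{SL}_2(\C)$ have Zariski dense image. There is a
connected finite \'etale cover $X'\to X$ such that $\rho|_{\pi_1(X')}$ is pulled
back along a holomorphic map from $X'$ either to a smooth algebraic curve or to a
polydisk quotient.
\end{thm}

\section{Numerically flat Higgs bundles and Chern classes}

We first construct curve flat Higgs bundles out of arbitrary vector bundles, and
then draw the consequences for Chern classes. By a \emph{monad} we mean a complex
$A\xrightarrow{s}F\xrightarrow{q}B$ of Higgs bundles in which $s$ is injective on
every fibre and $q$ is surjective. Its cohomology $\ker q/\im s$ is a Higgs
bundle.

\begin{thm}\label{monad}
Let $g\colon X\to M$ be a nonconstant holomorphic map to a polydisk quotient, with
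Stein factorization $X\to Y\to M$. Let $G_1$, $G_2$ be vector bundles on $Y$ of the
same rank $r\ge1$, with $\det G_1\equiv\det G_2$. For every sufficiently large
integer $d$ there is a monad on $X$
$$G_1(d)^\ast\xrightarrow{\ s\ }\fF\xrightarrow{\ q\ }G_2(d)$$
whose cohomology is curve flat. Here $\fF$ is a direct sum of Higgs bundles
$\fU_{i,p}$, and the outer terms have zero Higgs field.
\end{thm}

\begin{proof}
\emph{Step 1: preliminary choices.} Set
$$n=\dim Y\,,\qquad m=\dim M\,,\qquad e=2m\,,\qquad c=2mr+1\,.$$
Let $A$ be the set of exponents $\alpha$ of the monomials of degree $e$ in $n+1$
variables, and let
$$P=A\times\{1,\dots,n+r\}\,,\qquad K=\{1,\dots,m\}\times P\times P\,.$$
The first component of $u\in P$ is denoted by $\alpha(u)$. We choose integers
$j_k\ge0$, for $k\in K$, which differ pairwise by more than $4c$. The index $\nu$
will take the values $1$ and $2$.

Since $L$ is ample on $Y$, there is a $d_0$ such that, for all $d_1\ge d_0$, all the
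bundles $G_\nu(d_1)$ and $G_\nu(d_1)\otimes L_i^{-j_k}$ are globally generated. Fix
$d_1$ with $d_0\le d_1<d_0+2e$. We shall construct the monad for
$$d=2N+d_1\,,$$
where $N$ is any sufficiently large multiple of $e$. As $d_1$ ranges over its $2e$
possible values, this covers all large $d$.

For each $k=(i,u,v)\in K$ choose general morphisms on $Y$
$$t_{\nu,k}\colon L_i^{j_k}\to G_\nu(d_1)\,.$$
The $r\times(n+r)$ matrices of rank less than $r$ have codimension $n+1>\dim Y$.
So, for fixed $\nu$, the sum of any $n+r$ of these morphisms with distinct indices
is surjective. The kernels $Z$ of these sums form a finite set of vector bundles.
Choose $d_2\ge0$ such that all the bundles $Z(d_2)$ are globally generated.

None of these choices depends on $N$. The bundles $L^2\otimes L_i^{-1}$ are ample,
because $L\otimes L_i^{-1}$ is nef. We may therefore take $N$ so large that
\begin{enumerate}
\item[(a)] $N\ge16c$ and $N\ge md_2$;
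\item[(b)] each $H_i=(L^2\otimes L_i^{-1})^{N/e}$ is globally generated;
\item[(c)] $L^N\otimes\det(G_1(d_1))^{-m}$ is nef.
\end{enumerate}
For each $i$, choose sections $x_i=(x_{i,0},\dots,x_{i,n})$ of $H_i$ without common
zeros.

\smallskip
\emph{Step 2: the complex.} For $k=(i,u,v)$, set $p_k=N+j_k$ and
$\fU_k=\fU_{i,p_k}$. Let $\fF=\bigoplus_{k\in K}\fU_k$. Since
$H_i^e\otimes L_i^N=L^{2N}$, the products
$$\sigma_{1,k}=x_i^{\alpha(u)}\,t_{1,k}\,,\qquad
\sigma_{2,k}=x_i^{\alpha(v)}\,t_{2,k}$$
are morphisms $\sigma_{\nu,k}\colon L_i^{p_k}\to G_\nu(d)$.

We let $s$ map $G_1(d)^\ast$ to the lowest summand $L_i^{-p_k}$ of each $U_k$ by the
transpose of $\sigma_{1,k}$. We let $q$ be equal to $\sigma_{2,k}$ on the highest
summand $L_i^{p_k}$ of each $U_k$, and zero on the other summands. Then
$q\circ s=0$. The field of $\fF$ kills the lowest summands and has no component in
the highest ones, so that $s$ and $q$ are morphisms of Higgs bundles.

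\smallskip
\emph{Step 3: transversals.} Call a subset $I\subset\{i\}\times P\times P$ a
\emph{$\nu$-transversal of type $i$} if it projects bijectively onto the $\nu$-th
copy of $P$. We claim that for such a subset the morphism
$$\sigma_{\nu,I}=\sum_{k\in I}\sigma_{\nu,k}\colon
\bigoplus_{k\in I}L_i^{p_k}\longrightarrow G_\nu(d)$$
is surjective, and that its kernel is nef on every curve on which $\ell=\deg L_i$
is the largest of the numbers $\deg L_1,\dots,\deg L_m$.

Each monomial is used by exactly $n+r$ elements of $I$. Grouping the summands
accordingly, we factor $\sigma_{\nu,I}$ as
$$\bigoplus_{k\in I}L_i^{p_k}\xrightarrow{\ (t_{\nu,k})\ }
\bigoplus_{\alpha\in A}G_\nu(d_1)\otimes L_i^N
\xrightarrow{\ (x_i^\alpha)\ }G_\nu(d)\,.$$
Both arrows are surjective. An extension of nef bundles is nef, so it is enough to
show that both kernels are nef on the given curve. On this curve
$\deg L\le m\ell$.

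The first kernel is a sum of bundles $Z(d_2)\otimes L_i^N\otimes L^{-d_2}$. They are
nef, because $Z(d_2)$ is globally generated and
$\deg(L_i^N\otimes L^{-d_2})\ge(N-md_2)\ell\ge0$ by (a).

The second kernel is $G_\nu(d_1)\otimes L_i^N\otimes\Sigma$, where $\Sigma$ is the
kernel of $(x_i^\alpha)\colon\cO^{A}\to H_i^e$. The syzygies among all monomials of
a given degree are generated by the linear ones. Hence $\Sigma\otimes H_i$ is the
pullback of a globally generated bundle on $\PP^n$. The bundle $G_\nu(d_1)$ is
globally generated too, and
$$\deg(L_i^N\otimes H_i^{-1})\ge N\ell-\frac Ne\,2m\ell=0\,.$$
So the second kernel is nef, and the claim is proved.

In particular, $q$ and the transpose of $s$ are surjective. The complex of Step 2
is therefore a monad. Let $\fE$ be its cohomology.

\smallskip
\emph{Step 4: semistability.} Pull everything back to a curve $C\to X$. Choose $i$
so that $\ell=\deg L_i$ is maximal. If $\ell=0$, then $C$ maps to a point of $Y$, and
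$\fE$ becomes a trivial bundle with zero field. We may thus assume that $\ell>0$.

The bundles $G_1(d)$ and $G_2(d)$ have the same degree $\delta$, so $\deg E=0$. By
(c) we have
$$\delta=2Nr\deg L+\deg G_1(d_1)\le2Nrm\ell+N\ell=cN\ell\,.$$
Suppose that $E$ has an invariant subbundle of positive degree. Its inverse image
in $\ker q$ is an invariant subbundle $S\subset F$ with
\begin{equation}\label{contr}
\im s\subset S\subset\ker q\,,\qquad\deg S>-\delta\,.
\end{equation}
Call an index $k=(i,u,v)$ \emph{low} if $\pr_k(S)\subset U_k^-$, and \emph{high} if
$\pr_k(S^\perp)\subset(U_k^\ast)^-$. By Proposition \ref{dichotomy}, every index
with first component $i$ is low or high. There are two cases.

Assume first that for every $u\in P$ there is a $v\in P$ such that $(i,u,v)$ is low.
Then there is a $1$-transversal $I$ of type $i$ consisting of low indices. The
projection $T$ of $S$ to $\bigoplus_{k\in I}U_k$ is contained in
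$W=\bigoplus_{k\in I}U_k^-$. It contains the image $T_0$ of the transpose of
$\sigma_{1,I}$, which is a subbundle of degree $-\delta$. Now
$$W/T_0\simeq(\ker\sigma_{1,I})^\ast\oplus
\bigoplus_{k\in I}\ \bigoplus_{-p_k<j<0}L_i^j\,.$$
By Step 3 the dual of this bundle is nef, so its subsheaf $T/T_0$ has degree at most
zero. Using \eqref{basic} we get $\deg S\le\deg T\le-\delta$, against \eqref{contr}.

In the remaining case there is a $u\in P$ such that $(i,u,v)$ is high for all $v$.
These indices form a $2$-transversal $I$ of type $i$. The subbundle
$S^\perp\subset F^\ast$ is invariant, and it contains the image of the transpose of
$q$. Its projection to $\bigoplus_{k\in I}U_k^\ast$ thus lies in
$\bigoplus_{k\in I}(U_k^\ast)^-$ and contains the image of the transpose of
$\sigma_{2,I}$. The argument of the first case gives $\deg S^\perp\le-\delta$. Since
$\deg F=0$, we have $\deg S^\perp=\deg S$, and again \eqref{contr} is contradicted.
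\end{proof}

\begin{corol}\label{fails}
Let $g\colon X\to M$ be a holomorphic map to a polydisk quotient with
$\dim g(X)\ge2$. For all large $d$ there is a curve flat, and hence H-nflat, Higgs
bundle $\fE$ on $X$ with total Chern class
$$c(E)=\bigl(1-d^2c_1(L)^2\bigr)^{-1}.$$
Its discriminant is nonzero. In particular, no smooth projective subvariety of
dimension at least two of a polydisk quotient is a Higgs variety.
\end{corol}

\begin{proof}
Take $G_1=G_2=\cO_Y$ in Theorem \ref{monad}. The formula follows from $c(F)=1$, and
it gives $\Delta(E)=d^2c_1(L)^2$. As $L$ is ample on $Y$ and $\dim Y\ge2$, a positive
multiple of this class is represented by a nonzero effective cycle on $X$.
\end{proof}

The freedom in the choice of $G_1$ and $G_2$ lets us determine the subgroup that
H-nflat Higgs bundles generate in the Grothendieck group $K_0(X)$ of algebraic
vector bundles.

\begin{thm}\label{Ktheory}
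Assume that $X$ admits a finite holomorphic map to a polydisk quotient. For a class
$\xi\in K_0(X)$ the following conditions are equivalent.
\begin{enumerate}
\item[(i)] $\xi=[E]-[E']$ for two curve flat Higgs bundles $\fE$, $\fE'$.
\item[(ii)] $\xi=[E]-[E']$ for two H-nflat Higgs bundles $\fE$, $\fE'$.
\item[(iii)] $c_1(\xi)\equiv0$.
\end{enumerate}
\end{thm}

\begin{proof}
We have already seen that (i) implies (ii) and that (ii) implies (iii). Assume
(iii). We may suppose that $n=\dim X\ge1$, and we have $Y=X$.

Direct sums of curve flat bundles are curve flat, so the classes that satisfy (i)
form a subgroup $\mathcal K\subset K_0(X)$. It contains $[\cO_X]$ and all the classes
$[U_{i,p}]$. In particular we may assume that $\xi$ has rank zero.

The class $\eta=[L]-1$ satisfies $\eta^{n+1}=0$. For $0\le j\le n$, the class
$\xi\eta^j$ has rank zero and numerically trivial first Chern class. So we can write
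$\xi\eta^j=[V_j]-[V_j']$, where $V_j$ and $V_j'$ are vector bundles of the same
positive rank with numerically equivalent determinants. Choose one integer $d$ for
which Theorem \ref{monad} applies to all the pairs $(V_j,V_j)$ and $(V_j,V_j')$. The
classes of the middle terms and of the cohomologies of these monads belong to
$\mathcal K$. Hence so do
$$[V_j(d)^\ast]+[V_j(d)]\qquad\text{and}\qquad[V_j(d)^\ast]+[V_j'(d)]\,.$$
Taking the difference, we get $\xi\eta^j[L]^d\in\mathcal K$ for $0\le j\le n$. Finally,
$[L]^{-d}=(1+\eta)^{-d}$ is an integral linear combination of
$1,\eta,\dots,\eta^n$. Therefore $\xi=\xi[L]^{-d}[L]^d$ belongs to $\mathcal K$.
\end{proof}

\begin{corol}\label{Chow}
Let $X$ be as in Theorem \ref{Ktheory}, of dimension $n\ge2$.
\begin{enumerate}
\item[(i)] The vectors $(\ch_2(E),\dots,\ch_n(E))$, where $\fE$ runs over the curve
flat Higgs bundles, span $\bigoplus_{k\ge2}\mathrm{CH}^k(X)_\Q$.
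\item[(ii)] There is a curve flat Higgs bundle such that none of the classes
$c_2(E),\dots,c_n(E)$ vanishes in rational cohomology.
\end{enumerate}
\end{corol}

\begin{proof}
(i) The Chern character $K_0(X)_\Q\to\mathrm{CH}^\bullet(X)_\Q$ is an isomorphism
\cite[Ex.~15.2.16]{Fu84}. So any element of $\bigoplus_{k\ge2}\mathrm{CH}^k(X)_\Q$ has
a nonzero multiple of the form $\ch(\xi)$, and Theorem \ref{Ktheory} applies to
$\xi$.

(ii) Let $B^k\subset H^{2k}(X,\Q)$ be the space of algebraic classes, and let
$B=\bigoplus_{k=2}^nB^k$. The vectors in (i) give an additive semigroup which spans
$B$, and which is therefore Zariski dense in $B$. When $c_1=0$, the class $c_k$ is a
polynomial function of $(\ch_2,\dots,\ch_n)\in B$. This function is not identically
zero, since on $B^k$ it is multiplication by $\pm(k-1)!$. So some element of the
semigroup lies outside the zero sets of all of $c_2,\dots,c_n$.
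\end{proof}

Up to finite covers, these statements hold for all varieties.

\begin{corol}
Every smooth projective variety $X$ of dimension $n\ge2$ has a smooth finite cover
$X'\to X$ such that the conclusions of Theorem \ref{Ktheory} and Corollary
\ref{Chow} hold on $X'$.
\end{corol}

\begin{proof}
Let $C$ be a curve of genus two, and choose finite morphisms $X\to\PP^n$ and
$C^n\to\PP^n$. After composing one of them with a general automorphism of $\PP^n$,
their fibre product is smooth of pure dimension $n$ \cite{Kl74}. Any connected
component $X'$ is finite and surjective over $X$ and over the polydisk quotient
$C^n$.
\end{proof}

\begin{example}
Let $X$ be a compact quotient of $\HH^2$ by an irreducible lattice, with $p_g>0$. By
\cite{S92}, the semistable Higgs bundles with vanishing Chern classes are iterated
extensions of Higgs bundles attached to irreducible local systems. In view of
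Example \ref{irreducible}, they have only countably many classes in $K_0(X)$. On the
other hand $\mathrm{CH}^2(X)_\Q$ is uncountable, as follows from Mumford's theorem
\cite{Mu69}. By Corollary \ref{Chow}, the curve flat Higgs bundles have uncountably
many classes in $K_0(X)$.
\end{example}

We end with a topological restriction on Higgs varieties. We say that a
representation of $\pi_1(X)$ \emph{virtually comes from a curve} if its restriction
to some connected finite \'etale cover $X'$ is pulled back along a morphism from
$X'$ to a smooth algebraic curve.

\begin{thm}\label{pione}
Let $\rho\colon\pi_1(X)\to\mathrm{SL}_2(\C)$ be a representation with Zariski dense
image which does not virtually come from a curve. Then $X$ carries a curve flat
Higgs bundle with nonzero discriminant. So $X$ is not a Higgs variety.
\end{thm}

\begin{proof}
By Theorem \ref{CS} there is a connected finite \'etale cover $\pi\colon X'\to X$ on
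which $\rho$ is pulled back along a map $g\colon X'\to M$ to a polydisk quotient. If
we had $\dim g(X')\le1$, the Stein factorization of $g$ would pass through a point or
a smooth projective curve, and $\rho$ would virtually come from a curve. So
$\dim g(X')\ge2$.

Let $\fE$ be the Higgs bundle on $X'$ given by Corollary \ref{fails}. By Proposition
\ref{properties}, $\pi_\ast\fE$ is curve flat. Since $\pi$ is \'etale, the
Grothendieck--Riemann--Roch formula reads $\ch(\pi_\ast E)=\pi_\ast\ch(E)$. Hence
$c_1(\pi_\ast E)=0$ and
$$\Delta(\pi_\ast E)=d^2\,\pi_\ast\bigl(c_1(L)^2\bigr)\,.$$
A positive multiple of this class is represented by a nonzero effective cycle, so it
does not vanish.
\end{proof}

\end{document}
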